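\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{definition} \newtheorem{question}[definition]{Question}
\theoremstyle{remark}     \newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}      \newtheorem{theorem}[definition]{Theorem}
\theoremstyle{plain}      \newtheorem{proposition}[definition]{Proposition}
\theoremstyle{plain}      \newtheorem{lemma}[definition]{Lemma}
\theoremstyle{plain}      \newtheorem{fact}{Fact}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ps}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

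\title{Hypercyclic finite rank perturbations of operators with perfect spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a unitary (or just subnormal) operator with perfect spectrum has a hypercyclic finite rank perturbation if and only if it is a singular unitary operator of finite multiplicity $m$. The least possible rank is $m$ or $m+1$, and both cases occur. We also prove that no trace class perturbation of a unitary operator with a nonzero absolutely continuous part is supercyclic.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space of infinite dimension, $\T$ is the unit circle, and $u\otimes v$ is the operator $h\mapsto\ps{h}{v}u$. A bounded operator $T$ on $H$ is \emph{hypercyclic} if some orbit $\{T^nx:n\ge0\}$ is dense, and \emph{supercyclic} if the scalar multiples of some orbit are dense. A unitary operator $U$ is \emph{singular} if its spectral measure is carried by a Lebesgue null set. A set of vectors \emph{generates} $H$ if it lies in no proper reducing subspace of $U$. The \emph{multiplicity} of $U$ is the least cardinality of a generating set. A compact set is \emph{perfect} if none of its points is isolated.

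A hyponormal operator on $H$ is never supercyclic \cite{Bou97}, and Salas \cite{Sal99} asked whether a finite rank perturbation of such an operator can be. Shkarin \cite{Shk10} found a unitary operator with a hypercyclic perturbation of rank two, and Grivaux \cite{Gri12} lowered the rank to one. Baranov and Lishanskii \cite{BL15} gave a second construction, based on a functional model. Baranov, Kapustin and Lishanskii \cite{BKL19} then showed that any Carleson subset of $\T$ can be the spectrum of the perturbed operator. In all these works the unitary operator is built together with its perturbation. This leaves the following question open (see \cite{BL15} and \cite{BKL19}, where the rank one case is studied).

\begin{question}\label{Q}
Which unitary operators have a hypercyclic perturbation of rank one, or of finite rank? In particular, can such an operator have a nonzero absolutely continuous part?
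\end{question}

We show that the second question has a negative answer. We solve the finite rank problem for all operators with perfect spectrum, and the rank one problem for those which are diagonal or have spectrum $\T$. What remains open is stated in Remark \ref{RemOpen}. Here is our main result.

\begin{theorem}\label{ThMain}
Let $U$ be a unitary operator on $H$ of multiplicity $m\le\infty$, and suppose that $\sigma(U)$ is perfect.
\begin{enumerate}
\item There is a trace class operator $R$ such that $U+R$ is hypercyclic if and only if $U$ is singular.
\item There is such an $R$ of finite rank if and only if $U$ is singular and $m<\infty$. In that case the least possible rank is $m$ or $m+1$.
\item In the situation of (2), the least rank is $m$ if the eigenvalues of $U$ and the interior points of $\sigma(U)$ in $\T$ together form a dense subset of $\sigma(U)$.
\end{enumerate}
In each case $\sigma(U+R)=\sigma(U)$. The trace norm of $R$ can be taken arbitrarily small, with rank at most $m+1$ in (2) and rank $m$ in (3).
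\end{theorem}

For instance, a unitary operator with spectrum $\T$ has a hypercyclic rank one perturbation exactly when it is singular and of multiplicity one. Also, every nonempty perfect subset of $\T$, Carleson or not, is the spectrum of a hypercyclic rank one perturbation of a unitary operator.

The construction grows out of the work of Klaja \cite{Kla15} on a question of Ionascu \cite{Ion01}. Klaja removes all the eigenvalues of a diagonal operator with distinct eigenvalues $\lambda_k$ and perfect spectrum by a small rank one perturbation. Following Stampfli \cite{Sta84}, he spreads one of the two vectors over finer and finer nets in the spectrum. He then takes for perturbation determinant a product $\prod_k(z-\mu_k)/(z-\lambda_k)$, a device which he credits to W.~Alexandre. Each zero $\mu_k$ is hidden in the perfect set, so near to $\lambda_k$ that the earlier residues hardly move. We use a matrix version of this product. The new observation is that a tiny residue can be split into a tiny vector and a prescribed one. A new factor can therefore steer the orbits of the operator while changing the determinant as little as we wish.

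Section 2 collects some facts on hypercyclic perturbations and explains the strategy, and Section 3 lists the classical tools. In Section 4 we show how to steer a singular unitary operator, and in Section 5 we build the product. Section 6 contains the following two obstructions. The first one needs no assumption on the spectrum.

\begin{proposition}\label{PropAC}
If the unitary operator $U$ is not singular and $R$ is of trace class, then $U+R$ is not supercyclic.
\end{proposition}

The second one shows that the value $m+1$ does occur in Theorem \ref{ThMain}.

\begin{proposition}\label{PropCantor}
Let $\mu$ be the middle third Cantor measure on $[0,1]$, and let $U$ be multiplication by $e^{is}$ on $L^2(\mu)$. Then no rank one perturbation of $U$ is hypercyclic.
\end{proposition}

Theorem \ref{ThMain} is proved in Section 7. In Section 8 we extend the classification to subnormal operators. It follows that a diagonal operator with perfect spectrum has a hypercyclic rank one perturbation if and only if its eigenvalues are distinct and of modulus one.

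\section{Some results about hypercyclic perturbations}

We use two basic facts, which can be found in \cite[Chapter 1]{BM09}.

\begin{proposition}\label{PropBirkhoff}
An operator $T$ is hypercyclic if and only if, for all $x,y\in H$ and $\varepsilon>0$, there are $x'\in H$ and $n\ge1$ with $\norm{x'-x}<\varepsilon$ and $\norm{T^nx'-y}<\varepsilon$. If $T$ is hypercyclic, then $T^*$ has no eigenvalue.
\end{proposition}

\begin{lemma}\label{LemEasy}
Let $U$ be unitary with perfect spectrum, let $R$ be compact, and suppose that $T=U+R$ is hypercyclic. Then $\Ran R$ generates $H$, and $\sigma(T)=\sigma(U)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the orthogonal complement of the reducing subspace generated by $\Ran R$. Then $\Pi T=U\Pi$, so $\norm{\Pi T^nx}$ does not depend on $n$. Since there is a dense orbit, $\Pi=0$.

The perfect set $\sigma(U)$ is the essential spectrum of $U$, so it is contained in $\sigma(T)$. If $z\notin\sigma(U)$, then $T-z$ is Fredholm of index zero. Its range is dense by Proposition \ref{PropBirkhoff}, so it is invertible.
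\end{proof}

We write perturbations in the form $R=AB^*$, where $A$ and $B$ are Hilbert--Schmidt operators from an auxiliary Hilbert space $\E$ to $H$. The Hilbert--Schmidt norm is denoted by $\norm{\cdot}_2$. The rank of $R$ is at most $\dim\E$, and its trace norm is at most $\norm{A}_2\norm{B}_2$. For $z\notin\sigma(U)$ put
$$
M(z)=I+B^*(U-z)^{-1}A .
$$
Then $U+AB^*-z$ is invertible if and only if $M(z)$ is. By Lemma \ref{LemEasy}, we must therefore keep $M$ invertible outside $\sigma(U)$. This is the constraint met in \cite{Kla15}.

Here is the strategy. We consider perturbations which act on a thin compact part $K$ of the spectrum, and which are still similar to a unitary operator there. Given two vectors, we show that a small input, made of finitely many frequencies $\zeta_l\in K$, moves the first one close to the second. We then produce this input inside the operator, by attaching unused pieces of the spectrum lying near the $\zeta_l$. Each piece multiplies $M$ by a factor which is invertible outside $\sigma(U)$, and the new perturbation is of the same kind as the old one. Baire's theorem then gives a hypercyclic operator.

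\section{Preliminaries}

We denote by $\omega$ the normalized Lebesgue measure on $\T$, and by $\norm{\nu}$ the total variation of a measure $\nu$. Let $P$ be a spectral measure, let $x\in H$, and let $A,B$ be as above. The measure $B^*P(\cdot)x$ takes values in $\E$, and $B^*P(\cdot)A$ takes values in the Hilbert--Schmidt class. The Cauchy--Schwarz inequality gives
\begin{equation}\label{EqVar}
\norm{B^*P(\cdot)x}\le\norm{B}_2\norm{x},\qquad \norm{B^*P(\cdot)A}\le\norm{B}_2\norm{A}_2 .
\end{equation}

The next statement is a form of the F. and M. Riesz theorem \cite{Koo98}. It reduces to the usual one on subtracting a measure with square integrable density.

\begin{theorem}\label{ThRiesz}
Let $\nu$ be a complex measure on $\T$. If one of the sequences $(\int\zeta^{j}d\nu)_{j\ge1}$ and $(\int\zeta^{-j}d\nu)_{j\ge1}$ is square summable, then $\nu$ is absolutely continuous.
\end{theorem}

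\begin{theorem}\label{ThKolm}
Let $\nu$ be a measure of finite variation on $\T$ with values in a separable Hilbert space. The function $\int(\zeta-z)^{-1}d\nu(\zeta)$, $|z|>1$, has a nontangential limit $f(\lambda)$ in norm at almost every $\lambda\in\T$. Moreover $\int\norm{f}^{1/2}d\omega\le C\norm{\nu}^{1/2}$, with $C$ absolute.
\end{theorem}

For scalar measures this is the theorem of Smirnov and Kolmogorov \cite{CMR06}. The $H^{1/2}$ estimate passes to vector measures by averaging over Gaussian linear functionals, and Hilbert space valued $H^{1/2}$ functions have nontangential limits.

The last tool is needed only in Section 8. For a compactly supported complex measure $\nu$ on $\C$, put
$$
\mathcal{C}_*\nu(z)=\sup_{\delta>0}\Bigl|\int_{|\zeta-z|>\delta}\frac{d\nu(\zeta)}{\zeta-z}\Bigr| .
$$
Let $\gamma$ denote analytic capacity. It vanishes on countable sets, and $\gamma(J)\ge\frac14\diam J$ for every continuum $J$.

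\begin{theorem}[Tolsa \cite{Tol03}, \cite{Tol14}]\label{ThTolsa}
There is an absolute constant $C$ such that $\gamma(\bigcup_iE_i)\le C\sum_i\gamma(E_i)$ for all Borel sets $E_i$, and $\gamma(\{\mathcal{C}_*\nu>t\})\le C\norm{\nu}/t$ for all $\nu$ and all $t>0$.
\end{theorem}

\section{A small input which moves one vector to another}

The proof below uses the controllability Gramian of linear systems theory.

\begin{proposition}\label{PropControl}
Let $K\subset\T$ be a compact null set. Let $V$ be an operator on a Hilbert space $H_0$ which is similar to a unitary operator with spectrum in $K$. Let $A:\E\to H_0$ be a Hilbert--Schmidt operator whose range lies in no proper closed invariant subspace of $V$. Then, for all $x,y\in H_0$ and $\varepsilon>0$, there are $n\ge1$, points $\zeta_1,\dots,\zeta_q\in K$ and nonzero vectors $\beta_1,\dots,\beta_q\in\E$ such that $\sum_l\norm{\beta_l}<\varepsilon$ and
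$$
\Bigl\|V^nx+\sum_{j=0}^{n-1}V^{n-1-j}A\Bigl(\sum_{l=1}^q\zeta_l^j\beta_l\Bigr)-y\Bigr\|<\varepsilon .
$$
\end{proposition}

\begin{proof}
The statement is invariant under similarity, so we may assume that $V$ is unitary, with spectral measure $P$. Consider the two increasing sequences of positive operators
$$
G_n=\sum_{j=1}^{n}V^{-j}AA^*V^{j},\qquad G_n'=V^nG_nV^{-n}=\sum_{j=0}^{n-1}V^{j}AA^*V^{-j}.
$$

\begin{fact}\label{FactGram}
The operators $(I+G_n)^{-1}$ and $(I+G'_n)^{-1}$ tend strongly to zero.
\end{fact}

\begin{proof}[Proof of Fact \ref{FactGram}]
Let $h\in H_0$. The positive operators $(I+G_n)^{-1}$ decrease, so $\eta_n=(I+G_n)^{-1}h$ converges to some $\eta$. For $k\le n$ we have
$$
\ps{G_k\eta_n}{\eta_n}\le\ps{G_n\eta_n}{\eta_n}\le\ps{h}{\eta_n}\le\norm{h}^2 .
$$
Letting first $n$ and then $k$ tend to infinity, we get $\sum_{j\ge1}\norm{A^*V^j\eta}^2<\infty$. By Theorem \ref{ThRiesz}, the measure $\ps{P(\cdot)\eta}{Ae}$ is absolutely continuous for every $e\in\E$. It is carried by $K$, so it is zero. Thus $\eta$ is orthogonal to all the vectors $V^kAe$, and $\eta=0$. The same argument applies to $G_n'$.
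\end{proof}

Put
$$
\eta=(I+G_n)^{-1}(V^{-n}y-x)=V^{-n}(I+G'_n)^{-1}y-(I+G_n)^{-1}x .
$$
By Fact \ref{FactGram}, we can fix $n$ so that $\norm{\eta}<\varepsilon$ and $\norm{A}_2\norm{\eta}<\varepsilon$. The $\E$-valued measure $\beta=A^*P(\cdot)V\eta$ is carried by $K$, and $\norm{\beta}<\varepsilon$ by (\ref{EqVar}). Its moments are $c_j=\int\zeta^jd\beta=A^*V^{j+1}\eta$. Hence
$$
V^nx+\sum_{j=0}^{n-1}V^{n-1-j}Ac_j=V^n(x+G_n\eta)=y-V^n\eta .
$$
Now split $K$ into Borel sets $\Delta_l$ of small diameter, pick $\zeta_l\in\Delta_l$, and put $\beta_l=\beta(\Delta_l)$, discarding the zero terms. Then $\sum_l\norm{\beta_l}<\varepsilon$, and $\sum_l\zeta_l^j\beta_l$ is as close to $c_j$ as we like for $0\le j<n$.
\end{proof}

\section{A product whose zeros stay in a perfect set}

In this section $U$ is a singular unitary operator with perfect spectrum $\Sigma$, spectral measure $P$ and multiplicity $m$. For a Borel set $L$ we write $H_L=P(L)H$ and $U_L=U|_{H_L}$. Note that $H_L$ is generated by $m$ vectors. We treat two cases at once.
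\begin{enumerate}
\item[(a)] $\dim\E=m+1$, where $m=\infty$ is allowed.
\item[(b)] $\dim\E=m<\infty$, and the eigenvalues of $U$ together with the interior points of $\Sigma$ in $\T$ are dense in $\Sigma$.
\end{enumerate}

Call a set \emph{thin} if it is a compact subset of $\Sigma$ which is Lebesgue null and nowhere dense in $\Sigma$. Finite unions of thin sets are thin. Every nonempty relatively open subset of $\Sigma$ is uncountable. Hence a compact subset of $\Sigma$ which is the union of a thin set and a countable set is thin.

\begin{lemma}\label{LemThin}
Let $K$ be thin and let $\Omega\subset\T$ be open. For $x\in H$, the norm $\norm{P(\Omega\setminus K)x}$ is the supremum of $\norm{P(L)x}$ over the thin sets $L\subset\Omega\setminus K$. If $\Omega$ meets $\Sigma$, then $P(L)\neq0$ for some such $L$.
\end{lemma}

\begin{proof}
Let $Z\subset\Sigma$ be a Borel null set which carries $P$. As $U$ has only countably many eigenvalues, $\Sigma$ has a countable dense subset containing none of them. After removing this subset from $Z$, every compact subset of $Z$ is thin, and $Z$ still carries $P$. The first claim now follows from inner regularity. If $\Omega$ meets $\Sigma$, then so does the open set $\Omega\setminus K$, and hence $P(\Omega\setminus K)\ne0$.
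\end{proof}

\begin{definition}
A triple $(A,B,K)$ is \emph{admissible} if $K$ is thin, $A,B:\E\to H_K$ are Hilbert--Schmidt operators, and
\begin{enumerate}
\item $\Ran A$ generates $H_K$,
\item $U_K+AB^*$, acting on $H_K$, is similar to a unitary operator with spectrum in $K$.
\end{enumerate}
The triple $(0,0,\emptyset)$ is considered admissible.
\end{definition}

The next lemma multiplies two admissible triples. It rests on the classical cascade connection of two systems (see \cite{BGK79}).

\begin{lemma}\label{LemProduct}
Let $(A_1,B_1,K_1)$ and $(A_2,B_2,K_2)$ be admissible, with $K_1\cap K_2=\emptyset$. There is an operator $X:H_{K_1}\to H_{K_2}$ with
$$
\norm{X}\le\frac{\norm{A_2}_2\norm{B_1}_2}{\dist(K_1,K_2)}
$$
such that the triple $(A,B,K)=(A_1+A_2-XA_1,\ B_1+B_2+X^*B_2,\ K_1\cup K_2)$ is admissible.
\end{lemma}

\begin{proof}
Write $U_k=U_{K_k}$, $T_k=U_k+A_kB_k^*$ and $M_k(z)=I+B_k^*(U_k-z)^{-1}A_k$ for $k=1,2$. Let $(e_i)$ be an orthonormal basis of $\E$. For $x\in H_{K_1}$ and $\zeta\in K_2$ put
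$$
g_{i,x}(\zeta)=\ps{(\zeta-U_1)^{-1}x}{B_1e_i},\qquad Xx=\sum_ig_{i,x}(U_2)A_2e_i .
$$
The bound on $\norm{X}$ follows from the Cauchy--Schwarz inequality. Since $\zeta g_{i,x}(\zeta)-g_{i,U_1x}(\zeta)=\ps{x}{B_1e_i}$, we have $U_2X-XU_1=A_2B_1^*$.

On $H_K=H_{K_1}\oplus H_{K_2}$ consider $W=\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$. Then
$$
WU_KW^{-1}=\begin{pmatrix}U_1&0\\-A_2B_1^*&U_2\end{pmatrix},\qquad WA=\begin{pmatrix}A_1\\A_2\end{pmatrix},\qquad B^*W^{-1}=\begin{pmatrix}B_1^*&B_2^*\end{pmatrix}.
$$
Consequently
$$
W(U_K+AB^*)W^{-1}=\begin{pmatrix}T_1&A_1B_2^*\\0&T_2\end{pmatrix}.
$$
The spectra of $T_1$ and $T_2$ are disjoint, so by Rosenblum's theorem \cite[Chapter 0]{RR73} this operator is similar to $T_1\oplus T_2$. This gives condition (2).

For condition (1), let $\eta=\eta_1+\eta_2\in H_{K_1}\oplus H_{K_2}$ be orthogonal to $P(\Delta)Ae$ for all Borel sets $\Delta$ and all $e\in\E$. Taking $\Delta\subset K_1$ gives $\eta_1=0$. Write the measure $\nu=A_2^*P(\cdot)\eta_2$ as $h\,d|\nu|$, with $h$ an $\E$-valued function. By the definition of $X$,
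$$
(A_2-XA_1)e=\sum_i\phi_{i,e}(U_2)A_2e_i,\qquad\text{where }\phi_{i,e}(\zeta)=\ps{M_1(\zeta)e}{e_i}.
$$
So for $\Delta\subset K_2$ we have
$$
0=\ps{P(\Delta)Ae}{\eta_2}=\int_\Delta\ps{M_1(\zeta)e}{h(\zeta)}\,d|\nu|(\zeta).
$$
Therefore $M_1(\zeta)^*h(\zeta)=0$ for $|\nu|$-almost every $\zeta$. But $M_1(\zeta)$ is invertible for $\zeta\in K_2$, because $\sigma(T_1)\subset K_1$. Hence $\nu=0$, and $\eta_2=0$ since $\Ran A_2$ generates $H_{K_2}$.
\end{proof}

The same formulas show that the function $M$ of the new triple is $M_2M_1$. We use Lemma \ref{LemProduct} in two ways. The first one enlarges $K$.

\begin{lemma}\label{LemEnlarge}
Let $(A,B,K)$ be admissible, let $x,y\in H$ and let $\delta>0$. There is an admissible triple $(A',B,K')$ such that $\norm{A'-A}_2$, $\norm{x-P(K')x}$ and $\norm{y-P(K')y}$ are all less than $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemThin}, there is a thin set $L$ disjoint from $K$ such that $K'=K\cup L$ satisfies the last two conditions. Since $\dim\E\ge m$, there is a Hilbert--Schmidt operator $A_0:\E\to H_L$ whose range generates $H_L$. The triple $(sA_0,0,L)$ is admissible for every $s>0$. Apply Lemma \ref{LemProduct} to $(A,B,K)$ and this triple, with $s$ small.
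\end{proof}

The second one attaches a prescribed frequency.

\begin{lemma}\label{LemFreq}
Let $(A,B,K)$ be admissible, let $\zeta\in\Sigma$, let $\beta\in\E$ be nonzero and let $\delta>0$. There are an admissible triple $(A',B',K')$ with $K'\supset K$, and a unit vector $w\in H_{K'\setminus K}$, such that
$$
\norm{A'-A}_2<\delta,\qquad\norm{B'-B-w\otimes\beta}_2<\delta,\qquad\norm{Uw-\zeta w}<\delta .
$$
\end{lemma}

\begin{proof}
Let $\Omega=\{\lambda\in\T:|\lambda-\zeta|<\delta\}$. We will find a thin set $L\subset\Omega\setminus K$, a unit vector $w\in H_L$, and admissible triples $(A_k,w\otimes\beta,L_k)$ such that $L_k\supset L$, $\norm{A_k}_2\to0$, and $\dist(K,L_k)$ is bounded below. This is enough. Indeed, apply Lemma \ref{LemProduct} to $(A,B,K)$ and the $k$th triple. The operator $X$ tends to zero as $k\to\infty$, so the first two inequalities hold for large $k$. The third one holds because $L\subset\Omega$.

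\emph{Case (a).} By Lemma \ref{LemThin}, choose a thin set $L\subset\Omega\setminus K$ with $P(L)\ne0$, and a unit vector $w\in H_L$. The orthogonal complement of $\beta$ in $\E$ has dimension $m$. So there is a Hilbert--Schmidt operator $A_0:\E\to H_L$ with $A_0\beta=0$ whose range generates $H_L$. Put $A_k=A_0/k$ and $L_k=L$. Then $A_k(w\otimes\beta)^*=(A_k\beta)\otimes w=0$, and the triples are admissible.

\emph{Case (b).} The open set $\Omega\setminus K$ meets $\Sigma$. Hence it contains either an eigenvalue $\lambda$ of $U$, or an open arc included in $\Sigma$. In the first situation let $L=\{\lambda\}$. In the second, let $L$ be a thin subset of the arc with $P(L)\neq0$.

Choose generators $w,g_2,\dots,g_m$ of $H_L$ with $\norm{w}=1$, and a basis $e_2,\dots,e_m$ of the orthogonal complement of $\beta$. For $\tau\in\T\setminus\{1\}$ define $A_\tau$ by
$$
A_\tau\beta=(\tau-1)Uw,\qquad A_\tau e_i=(\tau-1)g_i\quad(2\le i\le m).
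$$
The range of $A_\tau$ generates $H_L$, and the operator
$$
V_\tau=U_L+A_\tau(w\otimes\beta)^*=U_L\bigl(I+(\tau-1)\,w\otimes w\bigr)
$$
is unitary. Put $L_\tau=L\cup\sigma(V_\tau)$. The set $L_\tau\setminus L$ consists of isolated eigenvalues of $V_\tau$, so it is countable, and it lies within distance $|\tau-1|$ of $L$. A point $z\notin L$ belongs to $L_\tau$ only if
$$
1+(\tau-1)\ps{(U_L-z)^{-1}Uw}{w}=0,
$$
and this happens for at most one $\tau$. So only countably many $\tau$ put an eigenvalue of $U$ into $L_\tau\setminus L$.

On the other hand, every neighbourhood of $1$ contains uncountably many $\tau$ with $L_\tau\subset\Sigma$. This is clear when $L$ lies in an open arc of $\Sigma$. When $L=\{\lambda\}$, it holds because $L_\tau=\{\lambda,\tau\lambda\}$ and $\Sigma$ is perfect.

Thus there is a sequence of values $\tau\to1$ for which $L_\tau\subset\Sigma$ and $P(L_\tau\setminus L)=0$. For these values $L_\tau$ is thin and $H_{L_\tau}=H_L$, so $(A_\tau,w\otimes\beta,L_\tau)$ is admissible. Finally $A_\tau\to0$, and $\dist(K,L_\tau)\ge\dist(K,L)-|\tau-1|$.
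\end{proof}

When $m=1$ and $L=\{\lambda\}$, the new factor of $M$ is $(z-\tau\lambda)/(z-\lambda)$, as in \cite{Kla15}. In case (a) the new factor is unipotent, so it creates no zero at all. This is what the extra dimension of $\E$ is used for.

\section{Two obstructions}

In the first proof we construct a continuous map which intertwines $U+R$ with multiplication by $\lambda$ on the measurable functions on $\T$. It is a version of the generalized Fourier transform of stationary scattering theory \cite{Yaf92}.

\begin{proof}[Proof of Proposition \ref{PropAC}]
Write $T=U+R=U+AB^*$, let $(e_i)$ be an orthonormal basis of $\E$, and let $P$ be the spectral measure of $U$. Since $U$ is not singular, there is $g\neq0$ such that $\ps{P(\cdot)g}{g}=\phi\,d\omega$ with $0\le\phi\le1$. For $x\in H$ and $f$ bounded and measurable, we have $|\ps{f(U)x}{g}|\le\norm{x}\norm{f}_{L^2(\omega)}$. Hence the measure $\ps{P(\cdot)x}{g}$ has a density $\Phi x$, and
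$$
\norm{\Phi x}_{L^2(\omega)}\le\norm{x},\qquad\Phi(Ux)(\lambda)=\lambda\,\Phi x(\lambda).
$$
As $\sum_i\norm{\Phi(Ae_i)}^2_{L^2(\omega)}<\infty$, there are bounded linear functionals $\alpha(\lambda)$ on $\E$ such that $\Phi(Ae)(\lambda)=\alpha(\lambda)e$ almost everywhere, for each $e\in\E$.

By (\ref{EqVar}) and Theorem \ref{ThKolm}, the function $B^*(U-z)^{-1}x$ has nontangential limits $\Gamma x(\lambda)$ from $|z|>1$, and $\Gamma$ is continuous for convergence in measure. In the same way, $M(z)-I$ has limits $M(\lambda)-I$ in Hilbert--Schmidt norm. The regularized determinant $\det_2M(z)$ is analytic in $|z|>1$ and tends to $1$ at infinity. By Privalov's uniqueness theorem \cite{Koo98}, its nontangential limit $\det_2M(\lambda)$ is nonzero almost everywhere. So $M(\lambda)$ is invertible almost everywhere, and we can define
$$
Fx(\lambda)=\Phi x(\lambda)-\alpha(\lambda)M(\lambda)^{-1}\Gamma x(\lambda).
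$$
The map $F$ is linear and continuous for convergence in measure. We have
$$
\Phi(Tx)=\lambda\Phi x+\alpha B^*x,\qquad\Gamma(Tx)=\lambda\Gamma x+MB^*x,
$$
and therefore $F(Tx)=\lambda Fx$.

Let us check that $F\neq0$. The numbers $\ps{U^jg}{Be_i}$ are Fourier coefficients of $\overline{\Phi(Be_i)}$, so $\sum_{j\ge0}\norm{B^*U^jg}^2\le\norm{B}_2^2$. Since
$$
B^*(U-z)^{-1}U^ng=-\sum_{j\ge0}z^{-j-1}B^*U^{n+j}g,
$$
the functions $\Gamma(U^ng)$ tend to zero in $L^2$. As $|\Phi(U^ng)|=\phi$, it follows that $|F(U^ng)|\to\phi$ in measure. Hence $F\neq0$.

Suppose now that $x$ is a supercyclic vector for $T$. Then $Fx\neq0$, for otherwise $F$ would vanish on a dense set. Choose scalars $c_k$ and integers $n_k$ with $c_kT^{n_k}x\to(T-I)x$. Applying $F$, we get $|c_k|\,|Fx|\to|\lambda-1|\,|Fx|$ in measure. So the function $|\lambda-1|$ is constant on a subset of $\T$ of positive measure, which is false.
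\end{proof}

In the second proof we show that the zeros of $M$ cannot be hidden in the spectrum.

\begin{proof}[Proof of Proposition \ref{PropCantor}]
Suppose that $U+u\otimes v$ is hypercyclic. Then $v\neq0$. By Lemma \ref{LemEasy}, $u\neq0$ almost everywhere, and the scalar function $M$ has no zero outside $\sigma(U)$. The function $h(s)=-ie^{-is}u(s)\overline{v(s)}$ is a nonzero element of $L^1(\mu)$. For complex $w$ near $[0,1]$ and off the Cantor set,
$$
M(e^{iw})=1+\int\frac{u(s)\overline{v(s)}}{e^{is}-e^{iw}}\,d\mu(s)=\int\frac{h(s)}{s-w}\,d\mu(s)+O(1).
$$

Let $s_0$ be a Lebesgue point of $h$ with respect to $\mu$, with $h(s_0)\neq0$. The interval of radius $3^{-k}$ about $s_0$ has measure $O(2^{-k})$. Summing over $k\le n$, we obtain
\begin{equation}\label{EqCantor}
\int\frac{d\mu(s)}{3^{-n}+|s-s_0|}=O\bigl((3/2)^n\bigr),\qquad\int\frac{|h(s)-h(s_0)|}{3^{-n}+|s-s_0|}\,d\mu(s)=o\bigl((3/2)^n\bigr).
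\end{equation}
Let $[a_n,a_n+3^{-n}]$ be the interval of the $n$th generation which contains $s_0$. Let $D$ be the open disc having $(1/3,2/3)$ as a diameter, and for $t\in D$ put
$$
w_n(t)=a_n+3^{-n}t,\qquad f_n(t)=(2/3)^n\int\frac{d\mu(s)}{s-w_n(t)} .
$$
For $t$ in a compact subset of $D$ and $s$ in the Cantor set, $|s-w_n(t)|\ge c\,(3^{-n}+|s-s_0|)$ with $c>0$. By (\ref{EqCantor}), the functions $f_n$ are locally uniformly bounded, and
$$
(2/3)^nM(e^{iw_n(t)})-h(s_0)f_n(t)\to0
$$
locally uniformly in $D$. Let $f$ be the limit of a subsequence of $(f_n)$.

By self-similarity, $f_n(t)=\int(s-t)^{-1}d\mu(s)+r_n(t)$, where $r_n$ comes from the other intervals of the $n$th generation. By (\ref{EqCantor}) again, the $r_n$ are real and uniformly bounded on $(1/3,2/3)$. The integral $\int(s-t)^{-1}d\mu(s)$ tends to $-\infty$ at the left end of this interval, and to $+\infty$ at the right end. Hence $f$ is nonconstant and has a zero. By Hurwitz's theorem, $M(e^{iw_n(t)})=0$ for some $n$ and some $t\in D$. This zero lies outside $\sigma(U)$, a contradiction.
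\end{proof}

\section{Proof of the main Theorem}

We return to the setting of Section 5, in case (a) or (b). Let $\mathcal{X}$ be the closure, for the Hilbert--Schmidt norms, of the set of pairs $(A,B)$ which come from admissible triples. It is a complete metric space containing $(0,0)$.

\begin{proposition}\label{PropBaire}
The pairs $(A,B)$ for which $U+AB^*$ is hypercyclic are dense in $\mathcal{X}$.
\end{proposition}

\begin{proof}
For $x,y\in H$ and $\varepsilon>0$, let $\mathcal{O}(x,y,\varepsilon)$ be the set of pairs $(A,B)\in\mathcal{X}$ such that
$$
\norm{x'-x}<\varepsilon\quad\text{and}\quad\norm{(U+AB^*)^nx'-y}<\varepsilon
$$
for some $x'\in H$ and $n\ge1$. This set is open, and it suffices to prove that it is dense. Indeed, we can then let $x,y$ run through a countable dense set, take $\varepsilon=1/k$, and apply Baire's theorem and Proposition \ref{PropBirkhoff}.

Let $(A,B,K)$ be admissible, and let $0<\delta<\min(1,\varepsilon/4)$. By Lemma \ref{LemEnlarge}, after moving $A$ by less than $\delta$, we may assume that $x_0=P(K)x$ and $y_0=P(K)y$ are within $\delta$ of $x$ and $y$.

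Put $V=U_K+AB^*$. A closed subspace of $H_K$ which contains $\Ran A$ and is invariant under $V$ is also invariant under $U_K$. It then reduces $U_K$, because $\bar z$ is a uniform limit of polynomials on $K$. So it equals $H_K$, and Proposition \ref{PropControl} applies. We obtain $n\ge1$, points $\zeta_l\in K$ and nonzero vectors $\beta_l\in\E$, $1\le l\le q$, such that $\sum_l\norm{\beta_l}<\delta^2$ and the vectors defined by
$$
x_{j+1}=Vx_j+A\sum_{l=1}^q\zeta_l^j\beta_l\qquad(0\le j<n)
$$
satisfy $\norm{x_n-y_0}<\delta$. Put $t_l=\norm{\beta_l}^{1/2}$, so that $\sum_lt_l^2<\delta^2$.

All these data are now fixed. Let $0<\kappa<1$; the constants in $O(\kappa)$ below do not depend on $\kappa$. Apply Lemma \ref{LemFreq} $q$ times in succession, with the points $\zeta_l$, the vectors $\beta_l/t_l$ and the tolerance $\kappa$. This yields an admissible triple $(A',B',K')$ and orthonormal vectors $w_1,\dots,w_q$, all orthogonal to $H_K$, such that
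$$
\norm{A'-A}_2=O(\kappa),\qquad\norm{B'-B''}_2=O(\kappa),\qquad\norm{Uw_l-\zeta_lw_l}<\kappa,
$$
where $B''=B+\sum_lw_l\otimes(\beta_l/t_l)$. Note that $\norm{B''-B}_2<\delta$.

Let $\xi_j=\sum_lt_l\zeta_l^jw_l$. Then $\norm{\xi_j}<\delta$ and $U\xi_j=\xi_{j+1}+O(\kappa)$. Moreover
$$
(B'')^*(x_j+\xi_j)=B^*x_j+\sum_l\zeta_l^j\beta_l .
$$
Hence the operator $T'=U+A'(B')^*$ satisfies
$$
T'(x_j+\xi_j)=x_{j+1}+\xi_{j+1}+O(\kappa)\qquad(0\le j<n).
$$
Since $\norm{T'}$ is bounded independently of $\kappa$, we get $(T')^n(x_0+\xi_0)=x_n+\xi_n+O(\kappa)$. Now $\norm{x_0+\xi_0-x}<2\delta$ and $\norm{x_n+\xi_n-y}<3\delta$. So for small $\kappa$ the pair $(A',B')$ belongs to $\mathcal{O}(x,y,\varepsilon)$, and each of its components is within $2\delta$ of the one we started from. This proves the density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Suppose that $U+R$ is hypercyclic, with $R$ of trace class. Then $U$ is singular by Proposition \ref{PropAC}. By Lemma \ref{LemEasy}, the rank of $R$ is at least $m$ and $\sigma(U+R)=\sigma(U)$.

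Conversely, let $U$ be singular. Proposition \ref{PropBaire} gives pairs $(A,B)$ arbitrarily close to $(0,0)$ for which $U+AB^*$ is hypercyclic. The operator $R=AB^*$ has arbitrarily small trace norm, and rank at most $\dim\E$. Case (a) proves (1) and (2), and case (b) proves (3).
\end{proof}

\begin{remark}\label{RemOpen}
Two parts of Question \ref{Q} are not settled here. We give no sufficient condition when $\sigma(U)$ has isolated points. When the density hypothesis of Theorem \ref{ThMain}(3) fails, we have no general criterion for deciding between the ranks $m$ and $m+1$. For the operator of Proposition \ref{PropCantor}, $m=1$ and the least rank is two.
\end{remark}

\section{The subnormal case}

We finally show that, among subnormal operators with perfect spectrum, Theorem \ref{ThMain} accounts for all the examples.

\begin{theorem}\label{ThSub}
A subnormal operator $S$ on $H$ with perfect spectrum has a hypercyclic finite rank perturbation if and only if it is a singular unitary operator of finite multiplicity.
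\end{theorem}

Analytic capacity was recently used by Guo, Jiang, Wang and Zhu \cite{GJWZ26} to study invariant subspaces of trace class perturbations of subnormal operators. Its use for bounding polynomials goes back to work on bounded point evaluations (see \cite{ARS09}). The proof below is in the same spirit, but does not rely on those results.

\begin{proof}
In view of Theorem \ref{ThMain}, we only have to show that $S$ is unitary whenever $T=S+AB^*$ is hypercyclic and $\E=\C^r$. Let $N$ be the minimal normal extension of $S$, let $P$ be its spectral measure, and let $e_1,\dots,e_r$ be the standard basis of $\C^r$. We regard $A$ and $B$ as operators into the (separable) space of $N$.

Fix $z_0\notin\T$, and a closed disc $D$ of centre $z_0$ and radius $2\rho$ which does not meet $\T$. We will prove that $T-z_0$ is onto. Call $(\xi,y,x)$ a \emph{solution} if $x,y\in H$, if $\xi$ is an $H$-valued function analytic near $D$, and if
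$$
(T-z)\xi(z)=y+\theta(z)x\qquad(z\in D)
$$
for some scalar function $\theta$ with $|\theta|\le1$.

\begin{fact}\label{FactSol}
For every $y_0\in H$ and $\varepsilon>0$, there is a solution with $\norm{y-y_0}<\varepsilon$ and $\norm{x}<\varepsilon$.
\end{fact}

\begin{proof}[Proof of Fact \ref{FactSol}]
We have $(T-z)\sum_{j=0}^{n-1}z^{n-1-j}T^jh=T^nh-z^nh$. If $|z_0|<1$, use Proposition \ref{PropBirkhoff} to choose $h$ close to $0$ with $T^nh$ close to $y_0$. If $|z_0|>1$, multiply the identity by $-z^{-n}$, and choose $h$ close to $y_0$ with $T^nh$ close to $0$.
\end{proof}

\begin{fact}\label{FactBound}
There is a constant $C$ such that $\norm{B^*\xi(z)}\le C(\norm{x}+\norm{y})$ for every solution, whenever $|z-z_0|\le\rho$.
\end{fact}

\begin{proof}[Proof of Fact \ref{FactBound}]
For $\delta>0$ put
$$
\Gamma_\delta(z)=B^*\int_{|\zeta-z|>\delta}\frac{dP(\zeta)}{\zeta-z},\qquad M_\delta(z)=I+\Gamma_\delta(z)A .
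$$
The coordinates of $\Gamma_\delta(z)h$ are truncated Cauchy integrals of measures of variation at most $\norm{B}\norm{h}$. So Theorem \ref{ThTolsa} gives a constant $C_1$, depending only on $r$, $\rho$ and $\norm{B}$, with the following property. Given $2r+2$ vectors, every continuum of diameter at least $\rho/2$ contains a point $z$ which is not an eigenvalue of $N$, and at which
\begin{equation}\label{EqGood}
\sup_{\delta>0}\norm{\Gamma_\delta(z)h}\le C_1\norm{h}
\end{equation}
for each of the given vectors $h$.

A solution satisfies $(N-z)\xi(z)+AB^*\xi(z)=y+\theta(z)x$. Apply $\Gamma_\delta(z)$ to this identity. If $z\in D$ is not an eigenvalue of $N$, we obtain
\begin{equation}\label{EqSol}
M_\delta(z)B^*\xi(z)=\Gamma_\delta(z)y+\theta(z)\Gamma_\delta(z)x+o(1)\qquad(\delta\to0).
\end{equation}
By Fact \ref{FactSol}, we can fix solutions $(\xi_k,Ae_k+y_k,x_k)$, $1\le k\le r$, such that $C_1(\norm{x_k}+\norm{y_k})\le1/(4\sqrt r)$. Let $Q(z)$ be the $r\times r$ matrix with columns $e_k-B^*\xi_k(z)$, and let $C_2=\max_D\norm{Q}$. Since $\Gamma_\delta(z)Ae_k=M_\delta(z)e_k-e_k$, equation (\ref{EqSol}) gives
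\begin{equation}\label{EqInv}
M_\delta(z)Q(z)e_k=e_k-\Gamma_\delta(z)y_k-\theta_k(z)\Gamma_\delta(z)x_k+o(1).
\end{equation}

Now let $(\xi,y,x)$ be any solution, and suppose that $\norm{B^*\xi(z_1)}>t$ with $|z_1-z_0|\le\rho$. By the maximum principle, the component of $\{z\in D:\norm{B^*\xi(z)}>t\}$ containing $z_1$ reaches the boundary of $D$. It therefore contains a continuum of diameter at least $\rho/2$. On this continuum choose a point $z$, not an eigenvalue of $N$, at which (\ref{EqGood}) holds for $x$, $y$ and all the $x_k$, $y_k$. By (\ref{EqInv}), $\norm{M_\delta(z)Q(z)-I}\le1/2$ for small $\delta$. So the square matrix $M_\delta(z)$ is invertible, and $\norm{M_\delta(z)^{-1}}\le2C_2$. Then (\ref{EqSol}) gives
$$
t<\norm{B^*\xi(z)}\le2C_1C_2(\norm{x}+\norm{y}). \qedhere
$$
\end{proof}

By Fact \ref{FactBound}, there is a constant $C_3$ such that every solution satisfies $\norm{(N-z)\xi(z)}\le C_3(\norm{x}+\norm{y})$ for $|z-z_0|\le\rho$. Let $\Pi$ be the spectral projection of $N$ for the disc $|\zeta-z_0|\le\rho/2$. The spectral theorem and the maximum principle give
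$$
\norm{(I-\Pi)\xi(z_0)}\le\frac2\rho\norm{(N-z_0)\xi(z_0)},\qquad\norm{\Pi\xi(z_0)}\le\frac2\rho\max_{|z-z_0|=\rho}\norm{(N-z)\xi(z)} .
$$
Hence $\norm{\xi(z_0)}\le4C_3\rho^{-1}(\norm{x}+\norm{y})$. Given $y_0\in H$, apply Fact \ref{FactSol} with $\varepsilon\to0$. The corresponding vectors $\xi(z_0)$ are bounded, and any weak cluster point $\eta$ satisfies $(T-z_0)\eta=y_0$. So $T-z_0$ is onto.

It follows that $S-z_0$ has closed range of finite codimension, and nonnegative index. As $S$ is hyponormal, $\ker(S-z_0)\subset\ker(S-z_0)^*$. The two kernels are therefore equal. They form a reducing subspace, and $S-z_0$ is invertible on its orthogonal complement. Thus $z_0$ is either outside $\sigma(S)$ or isolated in it. Since $\sigma(S)$ is perfect, we conclude that $\sigma(S)\subset\T$. By Putnam's inequality \cite{Con91}, a subnormal operator whose spectrum has zero area is normal. So $S$ is unitary.
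\end{proof}

\end{document}
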